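\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}
\newcommand{\X}{\mathbf X}\newcommand{\Y}{\mathbf Y}\newcommand{\Q}{\mathbf Q}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}\newcommand{\cD}{\mathcal D}\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\rE}{\mathrm E}\newcommand{\rL}{\mathrm L}\newcommand{\rD}{\mathrm D}
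\newcommand{\sft}{\mathsf t}\newcommand{\sfq}{\mathsf q}\newcommand{\sfu}{\mathsf u}
\newcommand{\sfz}{\mathsf z}\newcommand{\sfp}{\mathsf p}\newcommand{\sfe}{\mathsf e}
\newcommand{\sfy}{\mathsf y}\newcommand{\sfm}{\mathsf m}\newcommand{\sfw}{\mathsf w}
\newcommand{\sfD}{\mathsf D}\newcommand{\sfH}{\mathsf H}\newcommand{\sfV}{\mathsf V}
\newcommand{\td}{\widetilde d}
\newcommand{\Hm}{H^{\mathrm m}}\newcommand{\am}{a_{\mathrm m}}
\newcommand{\GD}{\Gamma_{\mathrm{Dir}}}\newcommand{\GN}{\Gamma_{\mathrm{Neu}}}
\newcommand{\BV}{\mathrm{BV}}\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\begin{document}
\title[Damage and plasticity with unrelated vanishing parameters]{Singular limits of an elasto-plastic damage system as viscosity and hardening vanish at unrelated rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a system for damage and plasticity with viscosity $\eps$ in the damage variable, viscosity $\eps\nu$ in the displacement and the plastic strain, and hardening $\mu\ge0$. We prove strong convergence as $\eps,\mu\to0$ and $\nu$ tends to any finite limit, with no relation among the parameters and no a priori length estimate. If $\nu\to0$, every limit consists of an initial layer, determined by the initial datum, followed by a Balanced Viscosity solution in the sense of Crismale and Lazzaroni. This strengthens the characterization and convergence theorems of Crismale, Lazzaroni and Rossi. If $\nu$ has a positive limit, the limit evolution solves a system of differential inclusions, and an example shows that it can retain plastic viscosity.
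\end{abstract}
\maketitle

\section{Introduction}
A rate-independent system with nonconvex energy admits several notions of solution, which differ in the way they jump. Vanishing viscosity selects among them, but when several variables are regularized the outcome may depend on the relative size of the viscosities. For the model of damage and perfect plasticity of \cite{AMV}, this dependence has been studied under a relation between viscosity and hardening that is dictated by the a priori estimates. Here we remove that relation.

\subsection*{The model}
The unknowns are the displacement $u+w$, the plastic strain $p$ and the damage variable $z$, where $w$ is a given Dirichlet loading. With $e=\rE(u+w)-p$ and $\sigma=\bC(z)e$, the regularized system in $\Omega\times(0,T)$ is
\begin{equation}\label{sys}
\begin{aligned}
&-\operatorname{div}\big(\eps\nu\,\bD\rE(\dot u)+\sigma\big)=f,\\
&\partial\mathrm R(\dot z)+\eps\dot z+A_{\mathrm m}z+W'(z)\ni-\tfrac12\bC'(z)e:e,\\
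&\partial_\pi H(z,\dot p)+\eps\nu\dot p+\mu p\ni\sigma_{\rD}.
\end{aligned}
\end{equation}
We impose $u=0$ on $\GD$, a traction $g$ on $\GN$, and natural boundary conditions on $z$. The rate-independent model corresponds to $\eps=\mu=0$.

\subsection*{Balanced Viscosity solutions}
We use parameterized solutions in the sense of \cite{EM,MRS}. Crismale and Lazzaroni \cite{CL} let $\eps\to0$ with $\nu=\mu=0$ and obtained the \emph{$\BV_0$ solutions}, whose jumps are viscous in $z$ only. Crismale and Rossi \cite{CR} studied \eqref{sys} for
\begin{equation}\label{constraint}
0<\nu\le\mu,
\end{equation}
a condition on which their uniform length estimates rest. Letting $\eps$, or $(\eps,\nu)$, or $(\eps,\nu,\mu)$ tend to zero, they obtained the solutions called $\BV_0^{\mu,\nu}$, $\BV_0^{\mu,0}$ and $\BV_0^{0,0}$ in \cite{CLR}.

Our starting point is the paper \cite{CLR} by Crismale, Lazzaroni and Rossi. Its Theorem 4.1 states that a non-degenerate $\BV_0^{0,0}$ solution is a $\BV_0$ solution after an initial phase, in analogy with the finite-dimensional result \cite[Prop.~5.5]{MRS2}. Its Theorems 5.3 and 5.6 give weak convergence of $\BV_0^{\mu,0}$ and $\BV_0^{\mu,\nu}$ solutions to $\BV_0^{0,0}$ solutions. They assume uniform length bounds, which are known for suitable solutions under \eqref{constraint}.

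The same authors later treated $\mu=0$, $\nu=1$, $\bD=0$ in \cite{CLR2}. For $\bC(z)$ a scalar multiple of an isotropic tensor, they proved an energy-dissipation balance for the limit. Lacking a chain rule, they left open whether it can be described by differential inclusions, and whether it can differ from a $\BV_0$ solution.

\subsection*{Our results}
Theorem \ref{thm:main} treats all sequences $\eps_k\to0$, $\mu_k\to0$, $\nu_k\to\nu\in[0,\infty)$. It applies to every viscous or Balanced Viscosity solution, assumes no length bound, and gives uniform convergence of $e$ and $z$ in the energy norms.
\begin{itemize}
\item[(i)] If $\nu=0$, the limit is an initial layer followed by a $\BV_0$ solution. Condition \eqref{constraint} is not needed, and the hardening may be absent. The layer and its end point depend only on the initial datum. The non-degeneracy assumption of \cite[Thm.~4.1]{CLR} is also removed (Corollary \ref{cor}).
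\item[(ii)] If $\nu>0$, the limit is differentiable a.e.\ in the energy norms and solves a system of differential inclusions. No isotropy is required, and $\bD=0$ is allowed (Remark \ref{rem:D0}).
\item[(iii)] The conclusion of (i) fails for every $\nu>0$ (Proposition \ref{prop:ex}).
\end{itemize}
For vanishing-viscosity limits, (ii) and (iii) answer the two questions of \cite{CLR2}. We do not treat $\nu_k\to\infty$, and we do not decide whether the initial layer always has finite length (Remark \ref{rem:length}).

We pass to the limit using only the energy inequality, and recover regularity afterwards. Compactness by energy-dissipation arclength is known, see \cite{DDS,MRS,CR,MR}. Deducing time regularity from stability and an energy inequality is classical for convex problems \cite[Thm.~5.2]{DDM}, and lower energy estimates without a chain rule appear in \cite{AGS,DDS,CLR2}. The additional ingredient here is to average the two-point inequality \eqref{TP} along a jump. To first order in the increment, this shows that no energy is lost in the limit. To second order, it gives the estimate that \cite{KRZ,CL,CR} obtain by differentiating the flow rule.

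\subsection*{Plan of the paper}
Section \ref{s:2} contains the assumptions. Section \ref{s:3} places the known notions of solution in one class and analyzes the initial layer. Section \ref{s:4} states and proves the main theorem, and Section \ref{s:5} discusses the single-rate case further. Technical results, including existence for \eqref{sys} without \eqref{constraint}, are in the Appendix.

\section{Setup and preliminaries}\label{s:2}
\begin{notation}
We write $\|\cdot\|_r$ for the $L^r(\Omega)$-norm, and $\|\cdot\|_1$ also for the total variation of a measure. The bracket $\la\cdot,\cdot\ra$ is the $L^2$-product or a duality. The deviatoric matrices form the space $\mathbb M_{\rD}$. We set $0\cdot\infty=0$. Constants $c,C>0$ depend only on the data and on bounds for the initial states.
\end{notation}

\subsection{Assumptions and preliminary results}
We work in the setting of \cite[Sec.~2]{CLR}.
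\begin{itemize}
\item[-] $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, is a bounded Lipschitz domain. Its boundary is the disjoint union of relatively open sets $\GD\ne\emptyset$ and $\GN$, and of their common relative boundary. The latter is of class $C^2$, and so is $\partial\Omega$ near it.
\item[-] $A_{\mathrm m}$ is the operator of a symmetric form $\am\ge0$ vanishing on constants, with $\|z\|_{\Hm}^2=\|z\|_2^2+\am(z,z)$ and $\mathrm m>n/2$. Thus $\Hm\Subset C^0(\overline\Omega)$, and for every $\delta>0$
\begin{equation}\label{ehrling}
\|z\|_\infty\le\delta\|z\|_{\Hm}+C_\delta\|z\|_1 .
\end{equation}
\item[-] The tensors $\bC(z)$ and $\bD(x)$ are symmetric, bounded and uniformly positive definite on symmetric matrices. Moreover $\bC\in C^{1,1}([0,1])$ and $\bC'\ge0$.
\item[-] $W\in C^2((0,1])$ is nonnegative and blows up at $0$ so fast that bounds on $\|z\|_{\Hm}$ and $\int_\Omega W(z)$ imply $z\ge c>0$. This is the purpose of the growth condition in \cite{CLR}. It holds if $\Hm\subset C^{0,\beta}$ and $s^{n/\beta}W(s)\to\infty$ as $s\downarrow0$.
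\item[-] $\cR(\zeta)=\int_\Omega\mathrm R(\zeta)$ equals $\kappa\|\zeta\|_1$ if $\zeta\le0$, and $+\infty$ otherwise; here $\kappa>0$.
\item[-] $H(z,\cdot)$ is the support function of a compact convex neighborhood $K(z)$ of $0$ in $\mathbb M_{\rD}$. The map $z\mapsto K(z)$ is nondecreasing and Lipschitz for the Hausdorff distance.
\item[-] $w$, $f$, $g$ are $H^1$ in time with values in $H^1(\mathbb R^n)$, $L^n(\Omega)$, $L^\infty(\GN)$. We put $\la F(t),v\ra=\int_\Omega f(t)\cdot v+\int_{\GN}g(t)\cdot v$.
\item[-] There are $\alpha>0$ and $\rho\in H^1(0,T;L^2)$ with $\rho_{\rD}\in H^1(0,T;L^\infty)$ and $\rho_{\rD}+B_\alpha\subset K(0)$ a.e. The field $\rho(t)$ is \emph{in equilibrium with} $F(t)$, that is, $-\operatorname{div}\rho=f$ in $\Omega$ and $[\rho\mathrm n]=g$ on $\GN$.
\end{itemize}
The variation of the loads is measured by
\[
\Lambda(t)=t+\int_0^t\big(\|\rE(\dot w)\|_2+\|\dot\rho\|_2+\|\dot\rho_{\rD}\|_\infty\big).
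\]

\subsubsection*{The state spaces}
Let $\Y$ consist of the pairs $\eta=(v,\pi)\in\mathrm{BD}(\Omega)\times\mathrm M_{\mathrm b}(\Omega\cup\GD;\mathbb M_{\rD})$ such that
\[
\rL\eta:=\rE(v)-\pi\in L^2(\Omega),\qquad \pi=-v\odot\mathrm n\,\mathcal H^{n-1}\ \text{ on }\GD .
\]
Its norm $\|\rL\eta\|_2+\|\pi\|_1$ controls $\|v\|_{\mathrm{BD}}$. We write $\eta_k\wto\eta$ if $v_k$ and $\pi_k$ converge weakly$^*$ and $\rL\eta_k$ converges weakly in $L^2$. Bounded sequences have subsequences converging in this sense to elements of $\Y$ \cite[Lemma 2.1]{DDM}.

The subspace $\X=H^1_{\mathrm{Dir}}\times L^2$ has the Hilbert norm
\[
|\eta|^2=\la\bD\rE(v),\rE(v)\ra+\|\pi\|_2^2 .
\]
Extended by $+\infty$, it is weakly lower semicontinuous on $\Y$. A \emph{state} is an element $q=(y,z)$, $y=(u,p)$, of $\Q=\{(y,z)\in\Y\times\Hm:0<z\le1\text{ in }\overline\Omega\}$. Weak convergence of states is componentwise.

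\subsubsection*{The stress-strain duality}
We use the following facts from \cite{KT,DDM,FG}, recalled in \cite[Sec.~2]{CLR}. Let $\tau\in L^2$ satisfy $\tau_{\rD}\in L^\infty$ and $\operatorname{div}\tau\in L^n$. Then $\tau\in L^r$ for all $r<\infty$. For $\eta\in\Y$ there is a measure $[\tau_{\rD}:\pi]$ on $\Omega\cup\GD$, dominated by $\|\tau_{\rD}\|_\infty|\pi|$, such that
\begin{equation}\label{dual}
\int\varphi\,d[\tau_{\rD}:\pi]=-\int_\Omega\big(\varphi\,\tau:\rL\eta+\tau:(v\odot\nabla\varphi)+\varphi\,v\cdot\operatorname{div}\tau\big)
\end{equation}
for $\varphi\in C^1(\overline\Omega)$ vanishing near $\overline{\GN}$. Denote its mass by $\la\tau_{\rD}|\pi\ra$, and the mass of the measure $H(z,\pi)$ by $\cH(z,\pi)$. Then
\begin{align}
[\tau_{\rD}:\pi]&\le H(z,\pi)&&\text{if }\tau_{\rD}\in K(z)\text{ a.e.},\label{hill}\\
\la\tau_{\rD}|\pi\ra&=\la F(t),v\ra-\la\tau,\rL\eta\ra&&\text{if $\tau$ is in equilibrium with }F(t).\label{ibp}
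\end{align}

\subsection{Energetics}
With $e=\rL y+\rE(w(t))$, the energy is
\[
\cE_\mu(t,q)=\tfrac12\la\bC(z)e,e\ra+\int_\Omega W(z)+\tfrac12\am(z,z)+\tfrac\mu2\|p\|_2^2-\la F(t),u+w(t)\ra .
\]
The load term is not weakly continuous. As in \cite{DDM}, we therefore also use
\begin{align*}
\cG(t,q)&=\tfrac12\la\bC(z)e,e\ra+\int_\Omega W(z)+\tfrac12\am(z,z)-\la\rho(t),e\ra,\\
\cH_\rho(t,z,\eta)&=\cH(z,\pi)-\la\rho_{\rD}(t)|\pi\ra,\\
\cP(t,q)&=\la\sigma-\rho(t),\rE(\dot w(t))\ra-\la\dot\rho(t),e\ra .
\end{align*}
The functional $\cH_\rho(t,z,\cdot)$ is weakly lower semicontinuous and bounded below by $\alpha\|\pi\|_1$ (Lemma \ref{l:H}). We have $\rD_z\cG=\rD_z\cE_\mu=A_{\mathrm m}z+W'(z)+\frac12\bC'(z)e:e$.

The slopes of \cite{CR,CLR} can be written as
\begin{align*}
\cD^{*,\mu}(t,q)&=\sup_{\eta\in\X,\ |\eta|\le1}\big\{\la F(t),v\ra-\la\sigma,\rL\eta\ra-\mu\la p,\pi\ra-\cH(z,\pi)\big\},\\
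\td(t,q)&=\sup_{\zeta\in\Hm,\ \|\zeta\|_2\le1}\big\{-\la\rD_z\cG(t,q),\zeta\ra-\cR(\zeta)\big\}.
\end{align*}
For $\nu\ge0$ we combine them into
\[
\|(\eta,\zeta)\|_\nu=\big(\nu|\eta|^2+\|\zeta\|_2^2\big)^{1/2},\qquad
\cD_\nu^{*,\mu}=\big(\nu^{-1}(\cD^{*,\mu})^2+\td^{\,2}\big)^{1/2}.
\]
For $\nu=0$ this means that $\|(\eta,\zeta)\|_0=\|\zeta\|_2$, and that $\cD_0^{*,\mu}$ equals $\td$ if $\cD^{*,\mu}=0$ and $+\infty$ otherwise. We omit the index $\mu$ when $\mu=0$.

The slope $\cD^*$ is finite and depends continuously on $(t,z,e)\in[0,T]\times C^0\times L^2$. By \cite[Lemma 3.1]{CLR}, it vanishes exactly when $\sigma$ is in equilibrium with $F(t)$ and $\sigma_{\rD}\in K(z)$ a.e.

\begin{lemma}\label{l:slope}
\textup{(i)} For all $\eta\in\Y$ and $\zeta\in\Hm$,
\begin{equation}\label{stab}
-\la\sigma-\rho,\rL\eta\ra\le\cH_\rho(t,z,\eta)+\cD^*|\eta|,\qquad
-\la\rD_z\cG,\zeta\ra\le\cR(\zeta)+\td\,\|\zeta\|_2 .
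\end{equation}
If $\nu>0$ or $\cD^*=0$, then $\cD^*|\eta|+\td\|\zeta\|_2\le\cD^*_\nu\|(\eta,\zeta)\|_\nu$.

\textup{(ii)} Two states with the same $z$ and $p$, and with $\cD^*(t,\cdot)=0$, coincide.

\textup{(iii)} Let $t_k\to t$, $q_k\wto q$ in $\Q$, $\nu_k\to\nu$ and $\mu_kp_k\to0$ in $L^2$. Then $\cD^*(t,q)\le\liminf\cD^{*,\mu_k}(t_k,q_k)$ and $\cD^*_\nu(t,q)\le\liminf\cD_{\nu_k}^{*,\mu_k}(t_k,q_k)$.
\end{lemma}
\begin{proof}
In (i), only the first inequality with $\eta\notin\X$ and $\cD^*=0$ does not follow from homogeneity and Cauchy--Schwarz. It follows from \eqref{hill} and \eqref{ibp} with $\tau=\sigma$.

For (ii), test \eqref{stab} at both states with $\pm(y_2-y_1)$. This gives $\la\sigma_2-\sigma_1,e_2-e_1\ra=0$, so $\rL(y_2-y_1)=0$ and $y_1=y_2$.

For (iii), the expression in the first supremum converges for each $\eta$. The one in the second is lower semicontinuous for each $\zeta\le0$, because $-\zeta\,\bC'(z)e:e$ is convex in $e$.
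\end{proof}

\begin{lemma}\label{l:strong}
Fix $t$. Let $q_j\wto q$ in $\Q$, with $\|p_j-p\|_1\to0$ and $\cD^*(t,q)=0$. If $\lim_j\cD^*(t,q_j)|y_j-y_i|=0$ for every $i$, then $e_j\to e$ strongly in $L^2$.
\end{lemma}
\begin{proof}
Test \eqref{stab} at $q_j$ with $y_i-y_j$ and at $q$ with $y_j-y_i$. The sum is
\[
\la\sigma_j-\sigma,e_j-e_i\ra\le C\|p_j-p_i\|_1+\cD^*(t,q_j)|y_j-y_i| .
\]
Now $\sigma_j\wto\sigma$, and $\sigma_j-\sigma=\bC(z_j)(e_j-e)+o(1)$ in $L^2$. Hence $\limsup_j\|e_j-e\|_2^2\le C\|p-p_i\|_1$, and we let $i\to\infty$.
\end{proof}

\section{Viscous and Balanced Viscosity solutions in one framework}\label{s:3}
\subsection{A common class of solutions}
Derivatives of curves in $\Y$ are understood in the weak sense of Lemma \ref{l:form}.

\begin{definition}\label{def:sol}
Let $\eps,\nu,\mu\ge0$. An \emph{$(\eps,\nu,\mu)$-solution} is an absolutely continuous curve $(\sft,\sfq):[0,S]\to[0,T]\times\Q$ with the following properties. The function $\sft$ is nondecreasing with $\sft(0)=0$. If $\mu>0$, then $\sfy$ is absolutely continuous in $\X$. There is $\sfm\in L^1(0,S)$ such that, for all $s$,
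\begin{equation}\label{EDI}
\cE_\mu(\sft(s),\sfq(s))+\int_0^s\big(\cR(\sfz')+\cH(\sfz,\sfp')+\sfm\big)\le\cE_\mu(0,\sfq(0))+\int_0^s\partial_t\cE_\mu(\sft,\sfq)\,\sft',
\end{equation}
and, almost everywhere,
\begin{equation}\label{m}
\sfm\ge\cD^{*,\mu}|\sfy'|,\qquad\sfm\ge\cD_\nu^{*,\mu}\|\sfq'\|_\nu,\qquad2\eps\,\sfm\ge\sft'\,(\cD_\nu^{*,\mu})^2 .
\end{equation}
\end{definition}

For $\nu>0$, consider the concave functional
\begin{equation}\label{Phi}
\Phi(\eta,\zeta)=-\la\rD_q\cE_\mu(t,q),(\eta,\zeta)\ra-\cR(\zeta)-\cH(z,\pi)-\tfrac12\|(\eta,\zeta)\|_\nu^2
\end{equation}
on $\X\times\Hm$. By homogeneity its supremum is $\frac12(\cD_\nu^{*,\mu})^2$, and a maximizer has norm $\cD_\nu^{*,\mu}$. System \eqref{sys} says that $\eps\dot q$ maximizes $\Phi$. By the chain rule, every solution $q\in H^1(0,T;\X\times\Hm)$ of \eqref{sys} is therefore an $(\eps,\nu,\mu)$-solution, with $\sft(s)=s$ and $\sfm=\eps\|\dot q\|_\nu^2$. Such solutions exist for all $\eps,\nu>0$ and $\mu\ge0$ by Proposition \ref{p:ex}.

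The $\BV_0^{\mu,\nu}$, $\BV_0^{\mu,0}$ and $\BV_0^{0,0}$ solutions of \cite{CLR} belong to the class with parameters $(0,\nu,\mu)$, $(0,0,\mu)$ and $(0,0,0)$. One takes for $\sfm$ the reduced contact potential, whose finiteness gives \eqref{m} directly. We also recall from \cite[Defs.~3.2, 3.3]{CLR} that a \emph{$\BV_0$ solution} is an absolutely continuous curve such that:
\begin{itemize}
\item[-] $\cD^*=0$, and $\td<\infty$ almost everywhere;
\item[-] $\sft$ is nondecreasing, and locally constant on $\{\td>0\}$;
\item[-] \eqref{EDI} holds with equality for $\mu=0$ and $\sfm=\td\,\|\sfz'\|_2$.
\end{itemize}

By Lemma \ref{l:form}, inequality \eqref{EDI} is equivalent to
\begin{equation}\label{EDIrho}
\Big[\cG(\sft,\sfq)+\tfrac\mu2\|\sfp\|_2^2\Big]_0^s+\int_0^s\big(\cR(\sfz')+\cH_\rho(\sft,\sfz,\sfy')+\sfm\big)\le\int_0^s\cP(\sft,\sfq)\,\sft' .
\end{equation}
Since $|\cP|\le C(1+\|e\|_2)\dot\Lambda$, Gronwall's lemma bounds the energy and the dissipation. Independently of $\eps,\nu,\mu$, we obtain
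\begin{equation}\label{bounds}
\|\sfy\|_{\Y}+\|\sfz\|_{\Hm}+\mu\|\sfp\|_2^2\le C,\qquad\sfz\ge c .
\end{equation}
The strictly increasing function
\[
s\mapsto\frac sS+\Lambda(\sft(s))+\int_0^s\big(\cR(\sfz')+\cH_\rho+\sfm\big)
\]
is thus uniformly bounded. Taking it as the new parameter, and rescaling to $[0,1]$, preserves Definition \ref{def:sol}. We call the resulting solution \emph{normalized}. It satisfies
\begin{equation}\label{norm}
(\Lambda\circ\sft)'+\|\sfz'\|_1+\|\sfp'\|_1+\cH_\rho(\sft,\sfz,\sfy')+\sfm\le C\quad\text{a.e.\ in }(0,1).
\end{equation}

\subsection{The initial layer}
Fix $q_0=(y_0,z_0)\in\Q$, and freeze $t=0$ and $z=z_0$. Let $\cB(y)\in\X$ be the unique maximizer of
\begin{equation}\label{B}
\eta\mapsto-\la\sigma-\rho,\rL\eta\ra-\cH_\rho(0,z_0,\eta)-\tfrac12|\eta|^2 .
\end{equation}
The maximum is $\frac12(\cD^*)^2$, and $|\cB|=\cD^*$. As a function of the linear term in \eqref{B}, the maximum is of class $C^{1,1}$ with gradient $\cB$. So $\cB$ is globally Lipschitz on $y_0+\X$, and the problem
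\begin{equation}\label{ode}
\dot{\bar y}(\theta)=\cB(\bar y(\theta)),\qquad\bar y(0)=y_0,
\end{equation}
has a unique solution on $[0,\infty)$. It solves the first and third equations of \eqref{sys} with $\eps\nu=1$, $\mu=0$, and frozen loads and damage.

\begin{proposition}\label{p:layer}
The function $D(\theta)=\cD^*(0,\bar y(\theta),z_0)$ is nonincreasing and is $o(\theta^{-1/2})$. It never vanishes if $D(0)>0$. As $\theta\to\infty$, $\bar y(\theta)$ converges in the norm of $\Y$ to some $y_*$, and $q_*=(y_*,z_0)$ satisfies $\cD^*(0,q_*)=0$.
\end{proposition}
\begin{proof}
Along \eqref{ode} we have
\[
\frac d{d\theta}\tfrac12D^2=-\la\bC(z_0)\rL\dot{\bar y},\rL\dot{\bar y}\ra\le0,\qquad
\frac d{d\theta}\cG=-\cH_\rho(0,z_0,\dot{\bar y})-D^2 .
\]
Hence $\bar e$ is bounded and $\int_0^\infty(\|\dot{\bar p}\|_1+D^2)<\infty$. It follows that $\theta D(\theta)^2\to0$ and that $\bar p$ converges in norm. By uniqueness for \eqref{ode}, a zero of $\cB$ cannot be reached in finite time.

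Lemma \ref{l:slope}(ii),(iii) shows that $\bar y$ has a single weak cluster point $y_*$, with $\cD^*(0,q_*)=0$. For fixed $\theta_1$ and $\theta\to\infty$,
\[
D(\theta)\,|\bar y(\theta)-\bar y(\theta_1)|\le D(\theta)\,\theta^{1/2}\|D\|_{L^2(0,\infty)}\to0 .
\]
Lemma \ref{l:strong} now gives the strong convergence of $\bar e$.
\end{proof}

\section{A description of all the singular limits}\label{s:4}
\begin{theorem}\label{thm:main}
Let $\eps_k,\nu_k,\mu_k\ge0$ satisfy
\[
\eps_k\to0,\qquad\mu_k\to0,\qquad\nu_k\to\nu\in[0,\infty),
\]
and let $(\sft_k,\sfq_k)$ be normalized $(\eps_k,\nu_k,\mu_k)$-solutions. Let $q_0\in\Q$ satisfy $\td(0,q_0)<\infty$, and assume that
\[
\sfq_k(0)\wto q_0,\qquad\|\sfe_k(0)-e_0\|_2+\|\sfz_k(0)-z_0\|_{\Hm}+\mu_k\|\sfp_k(0)\|_2^2\to0 .
\]
Then there are a subsequence and a continuous curve $(\sft,\sfq):[0,1]\to[0,T]\times\Q$ with the following properties.
\begin{enumerate}
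\item $\sfq_k(s)\wto\sfq(s)$ for every $s$, and uniformly on $[0,1]$
\[
|\sft_k-\sft|+\|\sfe_k-\sfe\|_2+\|\sfz_k-\sfz\|_{\Hm}+\mu_k\|\sfp_k\|_2^2\to0 .
\]
\item Let $\nu=0$. The set $\mathfrak S=\{s:\cD^*(\sft(s),\sfq(s))=0\}$ is empty or of the form $[s_*,1]$.
\begin{enumerate}
\item Outside $\mathfrak S$ we have $\sft=0$, $\sfz=z_0$ and $\sfy=\bar y\circ\theta$. Here $\bar y$ solves \eqref{ode}, and $\theta$ is nondecreasing and locally Lipschitz.
\item If $\mathfrak S\ne\emptyset$, as happens whenever $\sft(1)>0$, then $\sfq(s_*)=q_*$. On $[s_*,1]$ the curve is a $\BV_0$ solution, along which $\td$ is bounded.
\end{enumerate}
\item Let $\nu>0$. Then $\cD_\nu^*$ is bounded along the curve, and $(\sfe,\sfz)$ is differentiable a.e.\ in $L^2\times\Hm$. Moreover \eqref{EDI} holds with equality for $\mu=0$ and $\sfm=\cD^*_\nu\|\sfq'\|_\nu$. There is a measurable $\lambda:[0,1]\to[0,1]$ such that, almost everywhere, $\lambda\sft'=0$ and
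\begin{equation}\label{diff}
\begin{aligned}
&-\lambda\nu\operatorname{Div}\bD\rE(\sfu')=(1-\lambda)\big(\operatorname{Div}\sigma+F(\sft)\big),\\
&(1-\lambda)\big(\partial\cR(\sfz')+\rD_z\cE_0(\sft,\sfq)\big)+\lambda\sfz'\ni0,\\
&(1-\lambda)\big(\partial_\pi\cH(\sfz,\sfp')-\sigma_{\rD}\big)+\lambda\nu\,\sfp'\ni0 .
\end{aligned}
\end{equation}
Where $\lambda>0$ we have $\sfy'\in\X$, and \eqref{diff} holds in $(\X\times\Hm)^*$. Where $\lambda=0$, the first and third lines mean that $\cD^*=0$ and $\cH(\sfz,\sfp')=\la\sigma_{\rD}|\sfp'\ra$.
\end{enumerate}
\end{theorem}

The hypothesis $\td(0,q_0)<\infty$ is weaker than the condition $\rD_q\cE_0(0,q_0)\in L^2$ under which existence is stated in \cite{CLR}. If $\nu=0$ and $\cD^*(0,q_0)=0$, there is no layer and the whole limit is a $\BV_0$ solution, however fast $\mu_k$ vanishes.

\begin{proof}
For $s_1<s_2$, the symbol $\Delta$ denotes the increment from $s_1$ to $s_2$, and $\Delta\Lambda$ the increment of $\Lambda\circ\sft$.

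\medskip\noindent\textbf{Step 1: compactness.}
Put $\sfH_k(s)=\int_0^s\cH_\rho(\sft_k,\sfz_k,\sfy_k')$ and $\sfV_k(s)=\int_0^s\sfm_k$. By \eqref{bounds}, \eqref{norm} and Ascoli's theorem, along a subsequence $\sft_k,\sfH_k,\sfV_k$ converge uniformly to nondecreasing Lipschitz functions $\sft,\sfH,\sfV$. Likewise $\sfz_k\to\sfz$ uniformly in $C^0(\overline\Omega)$, and $\sfp_k(s_k)\to\sfp(s)$ weakly$^*$ whenever $s_k\to s$. The limits $\Lambda\circ\sft$, $\sfz$, $\sfp$ are Lipschitz in $\mathbb R$, $L^1$, $\mathrm M_{\mathrm b}$, and $\sfz$ is nonincreasing.

To treat the displacements, let $s_k<s_k'$ have a common limit. We claim that $\sfu_k(s_k')-\sfu_k(s_k)\to0$ in $L^1$. Put $\delta_k=(s_k'-s_k)^{1/2}$. On any subinterval of $(s_k,s_k')$ where $\cD^{*,\mu_k}>\delta_k$, \eqref{m} gives $|\Delta\sfy_k|\le C\delta_k$. We may thus replace $s_k,s_k'$ by the first and last points of $[s_k,s_k']$ where $\cD^{*,\mu_k}\le\delta_k$; if there are none, the claim is clear. Weak cluster points of $\sfq_k(s_k)$ and $\sfq_k(s_k')$ then have the same $z$ and $p$, and $\cD^*=0$. They coincide by Lemma \ref{l:slope}, and the claim follows from $\mathrm{BD}\Subset L^1$.

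The claim holds along every subsequence, so $(\sfu_k)$ is asymptotically equicontinuous in $L^1$. A further subsequence therefore satisfies
\begin{equation}\label{wconv}
\sfq_k(s_k)\wto\sfq(s)\quad\text{whenever }s_k\to s,
\end{equation}
with $\sfq$ weakly continuous.

\medskip\noindent\textbf{Step 2: the limit inequalities.}
The functions $\sfD=\cD^*(\sft,\sfq)$ and $\sfD_\nu=\cD_\nu^*(\sft,\sfq)$ are lower semicontinuous. By \eqref{wconv} and Lemma \ref{l:slope}(iii), their minima on a compact interval are at most the lower limits of the corresponding minima for $(\sft_k,\sfq_k)$. Integrating \eqref{m}, we find
\begin{gather}
\sft\text{ is locally constant on the open set }\{\sfD_\nu>0\},\label{frozen}\\
\Delta\sfV\ge\Big(\min_{[s_1,s_2]}\sfD_\nu\Big)\|\Delta\sfq\|_\nu,\qquad
\Delta\sfV\ge\Big(\min_{[s_1,s_2]}\sfD\Big)|\Delta\sfy| .\label{V}
\end{gather}
In particular, if $\nu=0$, then $\sfz$ is locally constant on $\{\sfD>0\}$.

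Next, freeze the first two arguments of $\cH_\rho$ at $(\sft(s_1),\sfz(s_1))$. Lemma \ref{l:H}, \eqref{jensen} and the monotonicity of $\sfz$ give
\begin{equation}\label{H}
\alpha\|\Delta\sfp\|_1\le\Delta\sfH,\qquad
\cH_\rho(\sft(s_1),\sfz(s_1),\Delta\sfy)\le\Delta\sfH+C\big(\|\Delta\sfz\|_\infty+\Delta\Lambda\big)\Delta\sfH .
\end{equation}

The power integrals in \eqref{EDIrho} converge, uniformly in $s$. If $\dot w$ and $\dot\rho$ are continuous, this follows from \eqref{wconv} and the weak$^*$ convergence of $\sft_k'$, since $\cP$ is affine in $e$. The general case follows by approximating $\dot w$ and $\dot\rho$ in $L^1(0,T)$.

Write $\cG(s)=\cG(\sft(s),\sfq(s))$, and define the \emph{energy defect}
\[
\Theta(s)=\cG(0)+\int_0^s\cP\,\sft'-\cG(s)-\cR(\sfz(s)-z_0)-\sfH(s)-\sfV(s).
\]
For $s_k\to s$, inequality \eqref{EDIrho} gives
\begin{equation}\label{limsup}
\limsup_k\Big(\cG(\sft_k(s_k),\sfq_k(s_k))+\tfrac{\mu_k}2\|\sfp_k(s_k)\|_2^2\Big)\le\cG(s)+\Theta(s).
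\end{equation}
Hence $\Theta\ge0$. Moreover $\Theta$ is bounded and upper semicontinuous, $\Theta(0)=0$, and
\begin{equation}\label{id}
\Delta\Theta+\Delta\cG+\cR(\Delta\sfz)+\Delta\sfH+\Delta\sfV=\int_{s_1}^{s_2}\cP\,\sft' .
\end{equation}

\medskip\noindent\textbf{Step 3: the initial layer.}
If $\nu>0$, set $s_*=0$ and skip this step. If $\nu=0$, set $s_*=\min\mathfrak S$, with $s_*=+\infty$ if $\mathfrak S=\emptyset$.

For $s<s_*$ we have $\sft=0$ and $\sfz=z_0$, and $\sfy-y_0$ is locally Lipschitz in $\X$ by \eqref{V}. From \eqref{V}, \eqref{H} and \eqref{stab}, almost everywhere
\[
\sfV'\ge\sfD|\sfy'|,\qquad\sfH'\ge\cH_\rho(0,z_0,\sfy'),\qquad
\cG'=\la\sigma-\rho,\rL\sfy'\ra\ge-\cH_\rho(0,z_0,\sfy')-\sfD|\sfy'| .
\]
Thus $\Theta'\le0$. Since $\Theta\ge0=\Theta(0)$, we get $\Theta=0$ for $s<s_*$, and the three inequalities are equalities. Where $\sfy'\ne0$, the vector $\sfD\sfy'/|\sfy'|$ then gives \eqref{B} its maximal value. So $\sfy'=\theta'\cB(\sfy)$ with $\theta(s)=\int_0^s|\sfy'|/\sfD$, and Gronwall's lemma yields $\sfy=\bar y\circ\theta$.

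Let $0<s_*\le1$. Since $\sfD(s_*)=0$, Proposition \ref{p:layer} forces $\theta(s)\to\infty$ as $s\uparrow s_*$. Hence $\sfq(s)\to q_*=\sfq(s_*)$ strongly, and $\Theta(s_*)=0$. If $s_*=0$, then $q_*=q_0$ and again $\Theta(s_*)=0$. If $\mathfrak S=\emptyset$, only the strong convergence in Step 6 remains to be proved.

\medskip\noindent\textbf{Step 4: a two-point inequality.}
Call $s$ \emph{good} if $\nu>0$ or $\sfD(s)=0$. The point $s_*$ is good, and so is every point where $\sfD_\nu<\infty$. Put
\[
N(s_1,s_2)^2=\|\Delta\sfe\|_2^2+\|\Delta\sfz\|_{\Hm}^2,\qquad\varrho=\rho\circ\sft,\qquad\sfw=\rE(w)\circ\sft .
\]
We show that, if $s_1$ is good,
\begin{equation}\label{TP}
\Delta\Theta+cN^2+\Delta\sfV\le\sfD_\nu(s_1)\|\Delta\sfq\|_\nu+C\|\Delta\sfz\|_1^2+C\big(\|\Delta\sfz\|_\infty+\Delta\Lambda\big)\Delta\sfH+\Rem,
\end{equation}
where
\[
\Rem=\int_{s_1}^{s_2}\Big(\big\la(\sigma-\varrho)(s)-(\sigma-\varrho)(s_1),\sfw'(s)\big\ra-\big\la\varrho'(s),\sfe(s)-\sfe(s_2)\big\ra\Big)ds .
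\]
Let the subscripts $1,2$ denote evaluation at $s_1,s_2$. The elastic energy increases by
\[
\tfrac12\la\bC(z_2)\Delta\sfe,\Delta\sfe\ra+\la\bC(z_2)e_1,\Delta\sfe\ra+\tfrac12\la(\bC(z_2)-\bC(z_1))e_1,e_1\ra .
\]
Expand $\bC$ and $W$ around $z_1$, using \eqref{bounds}. The errors are bounded by $C\|\Delta\sfz\|_\infty(\|\Delta\sfz\|_\infty+\|\Delta\sfe\|_2)$. Absorbing them with \eqref{ehrling}, we get
\[
\Delta\cG\ge-\la\Delta\varrho,e_2\ra+\la\sigma_1-\varrho_1,\Delta\sfw+\rL\Delta\sfy\ra+\la\rD_z\cG_1,\Delta\sfz\ra+cN^2-C\|\Delta\sfz\|_1^2 .
\]
Insert this in \eqref{id}, and apply Lemma \ref{l:slope}(i) at $s_1$ together with \eqref{H}. This proves \eqref{TP}.

\medskip\noindent\textbf{Step 5: the defect does not grow across a jump.}
Let $(a,b)\subset\{\sfD_\nu>0\}$, with $a$ good. We prove that $\Theta(b)\le\Theta(a)$. By \eqref{frozen}, $\Delta\Lambda=\Rem=0$ within $[a,b]$.

Let $\ell(s)$ be the signed length of $\sfq$ for $\|\cdot\|_\nu$, measured from a fixed point of $(a,b)$. By \eqref{V}, $\ell$ is locally Lipschitz on $(a,b)$ and $\sfV'\ge\sfD_\nu\ell'$ a.e. Extend it continuously by $\ell(a)=l_a\ge-\infty$ and $\ell(b)=l_b\le\infty$. By weak lower semicontinuity, $\|\Delta\sfq\|_\nu\le\Delta\ell$ on all of $[a,b]$.

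Let $a'$ be the last point where $\ell=l_a$. Then \eqref{TP} gives $\Theta(a')\le\Theta(a)$, which settles the case $l_a=l_b$. Otherwise, for $l\in(l_a,l_b)$ set
\[
s(l)=\min\{s:\ell(s)=l\},\qquad\phi(l)=\sfD_\nu(s(l)),\qquad\hat\Theta(l)=\Theta(s(l)).
\]
A change of variables gives $\int_l^{l+h}\phi\le\sfV(s(l+h))-\sfV(s(l))$. Thus $\phi\in L^1(l_a,l_b)$, and $s(l)$ is good for a.e.\ $l$. For such $l$, \eqref{TP} between $s(l)$ and $s(l+h)$ reads
\begin{equation}\label{TPl}
\hat\Theta(l+h)-\hat\Theta(l)+cN^2\le h\phi(l)-\int_l^{l+h}\phi+C\|\Delta\sfz\|_1^2+C\|\Delta\sfz\|_\infty\Delta\sfH .
\end{equation}
Let $l_1<l_2$ be Lebesgue points of $\phi$ and $\hat\Theta$. As $h\downarrow0$,
\begin{equation}\label{avg}
\begin{aligned}
\int_{l_1}^{l_2}\Big(h\phi(l)-\int_l^{l+h}\phi\Big)dl&=\int_0^h\Big(\int_{l_1}^{l_1+r}\phi-\int_{l_2}^{l_2+r}\phi\Big)dr\\
&=\tfrac12h^2\big(\phi(l_1)-\phi(l_2)\big)+o(h^2).
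\end{aligned}
\end{equation}
Since $\|\Delta\sfz\|_2\le h$, \eqref{ehrling} and \eqref{bounds} show that $\|\Delta\sfz\|_\infty\to0$ uniformly in $l$. Since $\sfH$ is monotone, $\int_{l_1}^{l_2}\Delta\sfH\,dl\le Ch$. Integrating \eqref{TPl} over $(l_1,l_2)$ and dividing by $h$, we obtain $\hat\Theta(l_2)\le\hat\Theta(l_1)$. As $l_1\downarrow l_a$ we have $s(l_1)\downarrow a'$. Upper semicontinuity therefore gives $\hat\Theta\le\Theta(a)$ at all these Lebesgue points.

It remains to reach $b$. As $\phi$ is integrable, there are Lebesgue points $l_j\uparrow l_b$ such that
\[
(l_b-l_j)\phi(l_j)\to0\ \text{ if }l_b<\infty,\qquad l_j\phi(l_j)\to0\ \text{ if }l_b=\infty .
\]
Put $s_j=s(l_j)$. These points increase to the first point where $\ell=l_b$, so $\sfz(s_j)\to\sfz(b)$ uniformly.

\emph{Case 1: $l_b<\infty$ or $\nu=0$.} Then $\phi(l_j)\|\sfq(b)-\sfq(s_j)\|_\nu\to0$; for $\nu=0$ we use that $\sfz$ is bounded. Inequality \eqref{TP} between $s_j$ and $b$ gives $\Theta(b)\le\Theta(a)$.

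\emph{Case 2: $l_b=\infty$ and $\nu>0$.} Now $s_j\to b$, and $\sfD(b)=0$ by lower semicontinuity. For each $i$,
\[
\sfD(s_j)\,|\sfy(s_j)-\sfy(s_i)|\le\phi(l_j)(l_j-l_i)\to0 ,
\]
so $\sfe(s_j)\to\sfe(b)$ by Lemma \ref{l:strong}. Testing \eqref{stab} at $s_j$ with $\zeta=\sfz(b)-\sfz(s_j)$ gives $\am(\sfz(s_j),\sfz(s_j)-\sfz(b))\le o(1)$. Hence $\sfz(s_j)\to\sfz(b)$ in $\Hm$. Therefore $\Theta(b)=\lim_j\Theta(s_j)\le\Theta(a)$.

\medskip\noindent\textbf{Step 6: the defect vanishes.}
Let $\mathfrak Z=\{s\ge s_*:\sfD_\nu(s)=0\}$, a closed set, and fix $\bar s>s_*$. Divide $[s_*,\bar s]$ into closed cells of length at most $h$. From each cell that meets $\mathfrak Z$, take its first and last points in $\mathfrak Z$. Together with $s_*$ and $\bar s$, these points form a partition whose left end points are good.

An interval of the partition either has no point of $\mathfrak Z$ in its interior, or starts in $\mathfrak Z$ and has length at most $h$. In the first case $\Delta\Theta\le0$ by Step 5. In the second, \eqref{TP} gives
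\[
\Delta\Theta\le C\big(h+\|\Delta\sfz\|_\infty\big)(s_2-s_1)+|\Rem| .
\]
The sum of these bounds vanishes as $h\to0$. Indeed, $\sfz$ is uniformly continuous in $C^0$, and the remainders are handled by the weak continuity of $\sfe$ and $\sigma$ and by dominated convergence. So $\Theta(\bar s)\le\Theta(s_*)=0$, and $\Theta\equiv0$ on $[0,1]$.

Now \eqref{limsup} and the lower semicontinuity of each term of the energy give
\[
\sfe_k(s_k)\to\sfe(s)\text{ in }L^2,\qquad\sfz_k(s_k)\to\sfz(s)\text{ in }\Hm,\qquad\mu_k\|\sfp_k(s_k)\|_2^2\to0
\]
whenever $s_k\to s$. This proves (1) and the continuity of the limit.

Let $\nu=0$, and suppose that $\sfD(s)>0$ for some $s>s_*$. Let $a$ be the last zero of $\sfD$ before $s$. Then $\sft$ and $\sfz$ are constant on $[a,s]$, so \eqref{TP} gives $\sfe(s)=\sfe(a)$. Hence $\sfD(s)=\sfD(a)=0$, a contradiction. Thus $\mathfrak S=[s_*,1]$, and all points of $[s_*,1]$ are good.

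\medskip\noindent\textbf{Step 7: regularity on $[s_*,1]$.}
First, $\sfD_\nu(s_*)<\infty$. For $\nu>0$ this is the hypothesis on $q_0$. For $\nu=0$, we have $e_*\in L^4$ because $\cD^*(0,q_*)=0$. Since $\bC'\ge0$,
\[
\td(0,q_*)\le\td(0,q_0)+\tfrac12\|\bC'(z_0)e_*:e_*\|_2<\infty .
\]

With $\Theta=0$, \eqref{id} gives $\Delta\sfH\le C(N+\Delta\Lambda)$. We also have $|\Rem|\le C\Delta\Lambda(\Delta\Lambda+\overline N)$, where $\overline N=\sup_{s\in[s_1,s_2]}N(s_1,s)$. By \eqref{ehrling}, inequality \eqref{TP} improves to
\begin{equation}\label{TP2}
cN^2+\Delta\sfV\le\sfD_\nu(s_1)\|\Delta\sfq\|_\nu+C\|\Delta\sfz\|_1^2+C\Delta\Lambda(\Delta\Lambda+\overline N).
\end{equation}
If $s_1\in\mathfrak Z$, we apply this on each $[s_1,s]\subset[s_1,s_2]$ and take the supremum. The result is
\begin{equation}\label{lip}
N(s_1,s_2)\le C(s_2-s_1)\qquad\text{for }s_1\in\mathfrak Z,\ s_2>s_1 .
\end{equation}

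Now let $a<b$ be the end points of a component of $[s_*,1]\setminus\mathfrak Z$, and use the notation of Step 5. If $\Delta\ell=0$, then $N=0$ by \eqref{TP2}, hence $\Delta\sfH=0$ and $\Delta\sfq=0$. So $\sfq=\hat q\circ\ell$ for a continuous curve $\hat q$. Assume $l_a<l_b$, since otherwise $\sfq$ is constant on $[a,b]$.

Between $s(l)$ and $s(l+h)$, \eqref{TP2} gives
\[
cN^2\le h\phi(l)-\int_l^{l+h}\phi+Ch\|\Delta\sfz\|_1 .
\]
The monotonicity of $\sfz$ yields $\int_{l_1}^{l_2}\|\Delta\sfz\|_1\,dl\le Ch(b-a)$. This time we integrate, divide by $h^2$ and use \eqref{avg}. The difference quotients of $(\hat e,\hat z)$ are then bounded in $L^2$, so $(\hat e,\hat z)\in H^1(l_1,l_2;L^2\times\Hm)$. Its speed $\psi$ satisfies
\[
\phi(l_2)+c\int_{l_1}^{l_2}\psi^2\le\phi(l_1)+C(b-a).
\]

We may let $l_1\downarrow l_a$ along Lebesgue points with $\limsup\phi(l_1)\le\sfD_\nu(a)$. If $l_a=-\infty$, this follows from the integrability of $\phi$. If $l_a$ is finite, \eqref{TP2} with $s_1=a$ gives $\int_{l_a}^l\phi\le\sfD_\nu(a)(l-l_a)+C(l-l_a)^2$, which also suffices. Using the lower semicontinuity of $\sfD_\nu$, we conclude that
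\begin{equation}\label{H1}
\sup_{[a,b]}\sfD_\nu+\int_{l_a}^{l_b}\psi^2\le C\big(\sfD_\nu(a)+b-a\big).
\end{equation}
Here $\sfD_\nu(a)=0$ unless $a=s_*$. Thus $\sfD_\nu$ is bounded on $[s_*,1]$, and $(\sfe,\sfz)$ is locally absolutely continuous on each $(a,b)$.

If $\nu=0$, then $l$ is the $L^2$-arclength of $\hat z$, so $\psi\ge\|\hat z'\|_2=1$ a.e. Hence \eqref{H1} bounds $l_b-l_a$ and $\int\psi$. The curve $(\sfe,\sfz)$ is therefore absolutely continuous on each $[a,b]$, and the lengths of these arcs are summable. Together with \eqref{lip}, this proves absolute continuity on $[s_*,1]$. Since $\sfp$ is Lipschitz, $\sfq$ is absolutely continuous there too.

If $\nu>0$, the restriction of $(\sfe,\sfz)$ to $\mathfrak Z$ has a Lipschitz extension by \eqref{lip}. Let $s$ be a density point of $\mathfrak Z$ at which the extension is differentiable. Every $s'$ near $s$ is preceded by a point of $\mathfrak Z$ at distance $o(|s'-s|)$. By \eqref{lip}, $(\sfe,\sfz)$ is itself differentiable at $s$. So it is differentiable almost everywhere in $[0,1]$.

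\medskip\noindent\textbf{Step 8: the energy balance and the differential system.}
For a.e.\ $s>s_*$ the derivative $\sfy'(s)\in\Y$ exists by Lemma \ref{l:form}. By \eqref{V}, \eqref{H} and lower semicontinuity,
\[
\sfV'\ge\sfD_\nu\|\sfq'\|_\nu,\qquad\sfH'\ge\cH_\rho(\sft,\sfz,\sfy').
\]
Differentiating \eqref{id} and using Lemma \ref{l:slope}(i), we obtain
\begin{equation}\label{contact}
\begin{aligned}
\cR(\sfz')+\sfH'+\sfV'&=-\la\sigma-\rho,\rL\sfy'\ra-\la\rD_z\cG,\sfz'\ra\\
&\le\cR(\sfz')+\cH_\rho(\sft,\sfz,\sfy')+\sfD_\nu\|\sfq'\|_\nu .
\end{aligned}
\end{equation}
All these inequalities are therefore equalities. By Lemma \ref{l:form}, \eqref{id} becomes the balance \eqref{EDI} on $[s_*,1]$, with $\mu=0$ and $\sfm=\sfD_\nu\|\sfq'\|_\nu$. In view of \eqref{frozen}, this completes the proof of (2).

Let $\nu>0$. Set $\lambda=0$ on $\mathfrak Z$ and $\lambda=\sfD_\nu/(\sfD_\nu+\|\sfq'\|_\nu)$ elsewhere, so that $\lambda\sft'=0$. On $\mathfrak Z$, equality in \eqref{contact} forces equality in both parts of \eqref{stab}. By \eqref{ibp} and the homogeneity of $\cR$, this is \eqref{diff} with $\lambda=0$. Off $\mathfrak Z$ we have $\sfy'\in\X$ a.e. If $\lambda=1$, then $\sfq'=0$ and \eqref{diff} is trivial. If $0<\lambda<1$, equality in \eqref{contact} says that $\frac\lambda{1-\lambda}\sfq'$ gives $\Phi$ in \eqref{Phi} its maximal value $\frac12\sfD_\nu^2$. The Euler--Lagrange conditions are \eqref{diff}.
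\end{proof}

\begin{corollary}\label{cor}
Every $\BV_0^{0,0}$ solution starting from $(0,q_0)$, degenerate or not, has the structure described in Theorem \ref{thm:main}(2), with $[0,S]$ in place of $[0,1]$ and $\theta$ locally absolutely continuous. If $\td(0,q_0)=\infty$, this remains true except for the finiteness of $\td$.
\end{corollary}
\begin{proof}
Normalize the solution and apply the theorem to a constant sequence. The hypothesis $\td(0,q_0)<\infty$ enters only in Step 7. Step 8 does not need that step when the curve is already absolutely continuous.
\end{proof}

\begin{remark}\label{rem:length}
Let $\nu=0$ and $y_0\in\X$. By Steps 3 and 8, the limit satisfies the energy balance of $\BV_0^{0,0}$ solutions on all of $[0,1]$. It is thus a $\BV_0^{0,0}$ solution exactly when the part of the layer that it traverses has finite $L^2$-length in $e$. This holds under the bounds assumed in \cite[Thms.~5.3, 5.6]{CLR}, by lower semicontinuity of length. So the limits in those theorems are recovered, with strong convergence after normalization. By Corollary \ref{cor}, the length is also finite if a single $\BV_0^{0,0}$ solution starting from $q_0$ reaches a positive time. We do not know whether $\int_0^\infty\|\dot{\bar e}\|_2<\infty$ for every datum.
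\end{remark}

\section{Single-rate versus multi-rate limits}\label{s:5}
\begin{remark}[No viscosity in the displacement]\label{rem:D0}
Let $\nu>0$. Parts (1) and (3) of Theorem \ref{thm:main} also hold for solutions in $H^1(0,T;\X\times\Hm)$ of \eqref{sys} with $\bD=0$, the system of \cite{CLR2}. In this case $|\eta|=\|\pi\|_2$ on $\X$. The slope $\cD^*$ is finite exactly when $\sigma$ is in equilibrium with $F$, and is then the $L^2$-distance of $\sigma_{\rD}$ from the constraint. Equilibrium holds along the approximating curves and passes to weak limits.

Apart from the initial layer, which does not occur, positivity of $\bD$ was used twice. First, $|\cdot|$ must be weakly lower semicontinuous on $\Y$. This still holds by Korn's inequality, as $\rE(v)=\rL\eta+\pi$. Second, it was used for the claim in Step 1. Now any two cluster points are in equilibrium and have the same $t,z,p$. Their displacements differ by an element of $H^1_{\mathrm{Dir}}$, by Korn's inequality, and testing the equilibrium equations with it shows that they coincide.
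\end{remark}

\begin{proposition}\label{prop:ex}
There are data with $\cD^*(0,q_0)=0$ and $\td(0,q_0)<\infty$ such that the following holds for every fixed $\nu>0$ and $\mu=0$, whether $\bD$ is positive definite or zero. System \eqref{sys} has a family of solutions all of whose limits as $\eps\to0$ satisfy $\cD^*>0$ somewhere. In particular, these limits are not $\BV_0$ solutions.
\end{proposition}
\begin{proof}
Take $\GD=\partial\Omega$, $f=0$, $\rho=0$, and $w(t,x)=\xi x$ in $\Omega$ with $\xi\in\mathbb M_{\rD}$, $|\xi|=1$. Let $\bC(z)=(1+z)\mathrm{Id}$, and let $K(z)$ be the closed ball of radius $(1+3z)/2$. Let $W(z)=z^{-r}+(r+\kappa)z$ with $r$ large. Start from $u_0=0$, $p_0=0$, $z_0=1$.

Let $(Z,\beta)$ solve
\[
Z'=-\big(W'(Z)+\tfrac12(1-\beta)^2-\kappa\big)^+,\qquad\nu\beta'=\chi^+,\qquad
\chi:=(1+Z)(1-\beta)-\tfrac12(1+3Z),
\]
with $Z(0)=1$ and $\beta(0)=0$. The solution is global, since $0\le\beta<1$ and $W'(z)\to-\infty$ as $z\downarrow0$. The spatially constant fields
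\[
u_\eps=0,\qquad z_\eps(t)=Z(t/\eps),\qquad p_\eps(t)=\beta(t/\eps)\,\xi
\]
solve \eqref{sys}, and $\cD^*(t,q_\eps(t))=|\Omega|^{1/2}\chi(t/\eps)^+$.

We have $\chi(0)=0$, $\beta'(0)=0$ and $Z'(0)=-\frac12$, so $\chi'(0)=\frac14$. Fix $\tau$ with $\chi(\tau)>0$. Then $\cD^*(\eps\tau,q_\eps(\eps\tau))$ is positive and independent of $\eps$. By Theorem \ref{thm:main}(1), every limit attains this value of $\cD^*$.
\end{proof}

\appendix
\section{Some technical results}
The first two lemmas adapt arguments from \cite{DDM}.

\begin{lemma}\label{l:H}
We have $\cH_\rho(t,z,\eta)\ge\alpha\|\pi\|_1$ and
\[
|\cH_\rho(t,z,\eta)-\cH_\rho(t',z',\eta)|\le C\big(\|z-z'\|_\infty+|\Lambda(t)-\Lambda(t')|\big)\|\pi\|_1 .
\]
If $\eta_k\wto\eta$, then $\cH_\rho(t,z,\eta)\le\liminf\cH_\rho(t,z,\eta_k)$. If also $\|\pi_k\|_1\to\|\pi\|_1$, then $\la\rho_{\rD}(t)|\pi_k\ra\to\la\rho_{\rD}(t)|\pi\ra$.
\end{lemma}
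\begin{proof}
For the lower bound, apply \eqref{hill} to $\rho+\xi$, with $\xi$ smooth, deviatoric and $|\xi|\le\alpha$. Then take the supremum over $\xi$. The Lipschitz bound is immediate.

Let $\varphi_j\in C^1(\overline\Omega;[0,1])$ vanish near $\overline{\GN}$ and increase to $1$ on $\Omega\cup\GD$. By \eqref{dual}, $\int\varphi_j\,d[\rho_{\rD}:\pi]$ is weakly continuous, because $\rho,f\in L^n$ and $\mathrm{BD}\subset L^{n/(n-1)}$. By Reshetnyak's theorem, $\int\varphi_j\,dH(z,\pi)$ is weakly lower semicontinuous. Their difference increases to $\cH_\rho$ by \eqref{hill}, which proves lower semicontinuity.

If the masses converge, then $\limsup_k\int(1-\varphi_j)\,d|\pi_k|\le\int(1-\varphi_j)\,d|\pi|$. The right-hand side vanishes as $j\to\infty$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{l:form}
Let $\sft$ be nondecreasing, let $\sft$ and $\sfp$ be absolutely continuous, and let $\sfy$ be bounded in $\Y$, with $\rL\sfy$ differentiable a.e.\ in $L^2$. Then for a.e.\ $s$ the difference quotients of $\sfy$ converge weakly to some $\sfy'(s)\in\Y$. The function $(\cE_0-\cG)(\sft,\sfq)$ is absolutely continuous, with derivative
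\[
(\partial_t\cE_0-\cP)\,\sft'-\la\rho_{\rD}(\sft)|\sfp'\ra .
\]
If $\sfy$ is absolutely continuous, then for fixed $t,z$
\begin{equation}\label{jensen}
\cH_\rho(t,z,\Delta\sfy)\le\int_{s_1}^{s_2}\cH_\rho(t,z,\sfy'),\qquad|\Delta\sfy|\le\int_{s_1}^{s_2}|\sfy'| .
\end{equation}
\end{lemma}
\begin{proof}
By \cite[Thm.~7.1]{DDM}, for a.e.\ $s$ the difference quotients of $\sfp$ converge weakly$^*$, and their masses converge to $\|\sfp'(s)\|_1$. Weak compactness in $\Y$ gives $\sfy'(s)$. By \eqref{ibp},
\[
\cE_0-\cG=\la\rho,e\ra-\la F,u+w\ra=-\la\rho_{\rD}|p\ra+\la\rho,\rE(w)\ra-\la F,w\ra .
\]
The last expression is absolutely continuous along the curve. We differentiate the middle one by the product rule. This is allowed because $\la F,\cdot\ra$ is continuous along the difference quotients, by Lemma \ref{l:H} and \eqref{ibp}.

With frozen loads we obtain $\la\rho_{\rD}|\Delta\sfp\ra=\int\la\rho_{\rD}|\sfp'\ra$. Since $\cH(z,\cdot)$ is a supremum of weakly$^*$ continuous linear functionals, the first inequality in \eqref{jensen} follows. For the second, if $\int|\sfy'|<\infty$, then $\sfy'$ is Bochner integrable in the separable space $\X$, with integral $\Delta\sfy$.
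\end{proof}

The last result is not used in the proof of Theorem \ref{thm:main}. It checks that, for fixed parameters, the time discretization of \cite{CR,CLR2} needs no hardening.

\begin{proposition}\label{p:ex}
Let $\eps,\nu>0$ and $\mu\ge0$. Let $q_0\in\Q$ satisfy $y_0\in\X$ and $\td(0,q_0)<\infty$. Then \eqref{sys} has a solution $q\in H^1(0,T;\X\times\Hm)$ with $q(0)=q_0$.
\end{proposition}
\begin{proof}
Here constants may depend on the parameters. For a time step $h$ and $t_i=ih$, let $q_i$ minimize
\[
\cE_\mu(t_i,q)+\cR(z-z_{i-1})+\cH(z_{i-1},p-p_{i-1})+\tfrac\eps{2h}\|q-q_{i-1}\|_\nu^2 .
\]
Put $\xi_i=(\eta_i,\zeta_i)=(q_i-q_{i-1})/h$. Comparison with $q_{i-1}$, written in terms of $\cG$ and $\cH_\rho$, and the discrete Gronwall lemma give \eqref{bounds} and $\sum_ih\|\xi_i\|_\nu^2\le C$.

By minimality, $\eps\xi_i$ maximizes \eqref{Phi} at $(t_i,q_i)$, with $\cH(z_{i-1},\cdot)$ in place of $\cH(z_i,\cdot)$. In particular $d_i:=\td(t_i,q_i)=\eps\|\zeta_i\|_2$, and the second inequality in \eqref{stab} is an equality for $\zeta=\zeta_i$. Subtracting the same inequality at step $i-1$, we find
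\[
h\,\am(\zeta_i,\zeta_i)+\tfrac1{2\eps}(d_i^2-d_{i-1}^2)\le C\|\zeta_i\|_\infty\big(h\|\zeta_i\|_\infty+\|e_i-e_{i-1}\|_2\big).
\]
Summation, \eqref{ehrling} and $d_0<\infty$ show that the affine interpolants are bounded in $H^1(0,T;\X\times\Hm)$. Let $q$ be a weak limit.

The map $\rD_q\cE_\mu$ is Lipschitz on the bounded set containing the iterates, so
\[
\cE_\mu(t_i,q_i)-\cE_\mu(t_i,q_{i-1})\le h\la\rD_q\cE_\mu(t_i,q_i),\xi_i\ra+Ch^2\|\xi_i\|^2_{\X\times\Hm}.
\]
Insert the maximality of $\eps\xi_i$ and sum over $i$. The errors total $O(h)$. The slopes are lower semicontinuous, by the argument of Lemma \ref{l:slope}(iii), which also applies to fixed $\mu$. Weak lower semicontinuity and Fatou's lemma then give \eqref{EDI} for $q$ at time $T$, with
\[
\sfm=\tfrac\eps2\|\dot q\|_\nu^2+\tfrac1{2\eps}(\cD_\nu^{*,\mu})^2 .
\]
By the chain rule this reads $\int_0^T\big(\frac12(\cD_\nu^{*,\mu})^2-\Phi(\eps\dot q)\big)\le0$. Hence $\eps\dot q$ maximizes $\Phi$ almost everywhere, which is \eqref{sys}.
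\end{proof}

\end{document}
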